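\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\title{Pancyclicity of Hamiltonian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a digraph $D$, let $\alpha_2(D)$ be the largest size of a vertex set spanning no $2$-cycle. In 1990, Jackson and Ordaz conjectured that $D$ is pancyclic whenever its connectivity exceeds $\alpha_2(D)$. Li and Ning recently disproved this, even for Hamiltonian digraphs, which leaves the question of when a Hamiltonian digraph with $\alpha_2(D)\le k$ must be pancyclic. We determine, up to constant factors, the order, the density of $2$-cycles and the connectivity which force this. In particular, $34k^2$ vertices suffice, so the 1972 conjecture of Erd\H{o}s on pancyclic graphs holds for digraphs as well. Our method also shows that every $n$-vertex Hamiltonian graph with independence number $k$ and at least $325kn$ edges is pancyclic.
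\end{abstract}

\section{Introduction}

A graph or digraph is \emph{Hamiltonian} if some cycle passes through all of its vertices. One of the best known sufficient conditions for this is due to Chv\'atal and Erd\H{o}s \cite{CE}: a graph $G$ on at least three vertices is Hamiltonian if its connectivity $\kappa(G)$ is at least its independence number $\alpha(G)$. An $n$-vertex graph is \emph{pancyclic} if every integer between $3$ and $n$ is the length of one of its cycles. For digraphs one asks for directed cycles of every length between $2$ and $n$. According to Bondy's meta-conjecture \cite{Bondy}, natural conditions for Hamiltonicity should force pancyclicity too, with few exceptions. In this spirit, Jackson and Ordaz \cite{JO} conjectured that graphs with $\kappa(G)>\alpha(G)$ are pancyclic. After approximate results in \cite{KS,DMS2}, this was proved for large graphs by Letzter \cite{Letzter}, and her theorem was recently strengthened by Liu, Yang and Zeng \cite{LYZ}.

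These results are closely tied to the fact that a Hamiltonian graph with small independence number is already pancyclic. In 1972, Erd\H{o}s \cite{Erdos} proved that this holds when $\alpha(G)\le k$ and $n>4k^4$, and conjectured that a quadratic number of vertices suffices. The exponent was lowered by Keevash and Sudakov \cite{KS}, Lee and Sudakov \cite{LS} and Dankovics \cite{Dankovics}. The conjecture was then proved by Dragani\'c, Munh\'a Correia and Sudakov \cite{DMS}, with the bound $(2+o(1))k^2$. Keevash and Sudakov also showed that the assumption on $n$ can be replaced by minimum degree at least $600k$. A single example limits both statements. For $k\ge3$, arrange $k$ cliques of size $2k-2$ in a ring, and link consecutive cliques using a matching of $k$ edges. This graph is Hamiltonian and has independence number $k$, but it has no cycle of length $2k-1$.

Much less is known for digraphs. Given a digraph $D$, let $G(D)$ be the graph on $V(D)$ whose edges are the $2$-cycles of $D$, and put $\alpha_2(D)=\alpha(G(D))$. Replacing the edges of a graph by $2$-cycles turns $\alpha$ into $\alpha_2$, so results about this parameter contain their undirected counterparts. Jackson \cite{Jackson} proved in 1987 that $D$ is Hamiltonian if its strong connectivity $\kappa(D)$ is large enough in terms of $\alpha_2(D)$. Jackson and Ordaz \cite{JO} then conjectured that $\kappa(D)>\alpha_2(D)$ makes $D$ Hamiltonian, and even pancyclic. Following work of Ai and Shi \cite{AS} and of Li and Ning \cite{LN}, the first assertion was recently proved up to a constant factor by Ai, Hao and Shi \cite{AHS}. The second one is false. Li and Ning \cite{LN} showed that for every constant $c$, there are Hamiltonian digraphs with $\kappa(D)\ge c\,\alpha_2(D)$ which are not pancyclic.

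This leaves the question of what does force a Hamiltonian digraph with small $\alpha_2$ to be pancyclic. The proofs for graphs in \cite{Erdos,KS,DMS} do not carry over, since even to find a cycle of length $n-1$ they run backwards along part of the Hamilton cycle. Moreover, by the result of Li and Ning, the minimum degree theorem of Keevash and Sudakov fails for in- and outdegrees. We show that the conjecture of Erd\H{o}s nevertheless holds for digraphs.

\begin{thm}\label{thm:order}
If $D$ is a Hamiltonian digraph on $n\ge 34k^2$ vertices and $\alpha_2(D)\le k$, then $D$ is pancyclic.
\end{thm}

In fact, the number of vertices matters only because it forces a dense subgraph of $G(D)$.

\begin{thm}\label{thm:density}
Let $D$ be a Hamiltonian digraph with $\alpha_2(D)\le k$. If $G(D)$ has a subgraph of average degree at least $650k$, then $D$ is pancyclic.
\end{thm}

\noindent The ring of cliques shows that both theorems are optimal up to the constants. To our knowledge, Theorem~\ref{thm:density} is new even for graphs. It implies that a Hamiltonian graph $G$ is pancyclic if it has at least $325\alpha(G)n$ edges, or chromatic number greater than $650\alpha(G)$. Up to constants, it is a common generalization of the conjecture of Erd\H{o}s and the theorem of Keevash and Sudakov.

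Our last result determines by how much the pancyclicity conjecture of Jackson and Ordaz fails. Under linear connectivity only very short cycles can be missing, and the connectivity needed to force all lengths is $\Theta(k^2/\log k)$. Unlike the first two theorems, it relies on the main result of \cite{AHS}.

\begin{thm}\label{thm:conn}
There is a constant $K$ such that, for all $k\ge3$, every $n$-vertex digraph $D$ with $\alpha_2(D)\le k$ and $\kappa(D)\ge Kk$ has the following properties.
\begin{enumerate}
\item $D$ has a cycle of every length between $K\frac{\log k}{\log\log k}$ and $n$.
\item If $n\ge K\frac{k^2}{\log k}$, and in particular if $\kappa(D)\ge K\frac{k^2}{\log k}$, then $D$ is pancyclic.
\end{enumerate}
Both $\frac{\log k}{\log\log k}$ and $\frac{k^2}{\log k}$ are optimal up to constant factors.
\end{thm}

Section~\ref{sec:prelim} collects our tools. The main new one is Proposition~\ref{prop:shorten}, which removes exactly one vertex from a directed path. We prove Theorems~\ref{thm:order} and~\ref{thm:density} in Section~\ref{sec:main} and Theorem~\ref{thm:conn} in Section~\ref{sec:conn}. In Section~\ref{sec:remarks} we treat two other notions of independence in digraphs and pose some questions.

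\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}

Digraphs have no loops or parallel arcs, and their paths and cycles are always directed. We write $G=G(D)$ when $D$ is clear. A path of $G$ gives a path of $D$ in each of its two directions. An \emph{$xy$-path} starts at $x$ and ends at $y$. The \emph{length} of a path or cycle $P$ is its number of arcs, while $|P|$ is its number of vertices. An arc between two vertices of a path is \emph{forward} if its tail precedes its head on the path, and \emph{backward} otherwise. We have $\kappa(D)\ge s$ if $D$ has more than $s$ vertices and stays strongly connected after the deletion of any set of fewer than $s$ vertices. For a set $X$ of integers, $X+j=\{x+j:x\in X\}$. Logarithms are natural, and $k$ is always a positive integer.

\begin{defn}
A \emph{$t$-chain} in a digraph is a path $(x_0,x_1,\dots,x_{2t})$ such that $(x_{2i-2},x_{2i})$ is an arc for every $1\le i\le t$. Chains in graphs are defined in the same way, with edges in place of arcs.
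\end{defn}

\noindent The vertices of a $t$-chain span an $x_0x_{2t}$-path of each length from $t$ to $2t$. Strings of triangles like this are a standard way of adjusting cycle lengths, see for example \cite{Nikiforov,DMS2,Letzter}.

\subsection{Standard tools}

The two facts in our first lemma are well known, and proofs can be found in \cite{KS}.

\begin{lem}\label{lem:degree}
A graph of average degree at least $2d$ has an induced subgraph of minimum degree at least $d$. If $d$ is an integer, the same is true of a graph with independence number at most $k$ and more than $dk$ vertices.
\end{lem}

\noindent The next lemma shortens a path without precise control of its length. The argument is the usual one for graphs \cite{Erdos,KS}.

\begin{lem}\label{lem:coarse}
Let $\alpha_2(D)\le k$ and let $P$ be an $xy$-path with $|P|>2k$. Then some $xy$-path $P'$ satisfies $V(P')\subseteq V(P)$ and $|P|-2k<|P'|<|P|$.
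\end{lem}

\begin{proof}
The $k+1$ vertices in positions $1,3,\dots,2k+1$ span a $2$-cycle, and so a forward arc. This arc skips at least $1$ and at most $2k-1$ vertices of $P$.
\end{proof}

\noindent Short cycles will be found inside $G(D)$, using the following two results. Recall that $r(C_\ell,K_s)$ is the least $N$ such that every $N$-vertex graph has a cycle of length $\ell$ or $s$ independent vertices.

\begin{thm}[Erd\H{o}s, Faudree, Rousseau and Schelp \cite{EFRS}]\label{thm:EFRS}
For $\ell\ge3$, $s\ge2$ and $x=\lfloor(\ell-1)/2\rfloor$, we have $r(C_\ell,K_s)\le\lceil(\ell-2)(s^{1/x}+2)+1\rceil(s-1)$.
\end{thm}

\begin{thm}[Keevash and Sudakov \cite{KS}]\label{thm:KS}
A graph $H$ with minimum degree $\delta\ge300\alpha(H)$ has a cycle of length $\ell$ for every $3\le\ell\le\delta/81$.
\end{thm}

\subsection{Placing a chain on a cycle}

A long chain makes up for the imprecision of Lemma~\ref{lem:coarse}.

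\begin{lem}\label{lem:chaincycle}
Let $\alpha_2(D)\le k$ and let $C$ be a cycle which has a $2k$-chain as a subpath. Then $D$ has a cycle of every length in $[4k,|C|]$.
\end{lem}

\begin{proof}
Fix $\ell\in[4k,|C|]$. Consider the part of $C$ leading from the last vertex of the chain to its first vertex. It has length $|C|-4k\ge\ell-4k$. Apply Lemma~\ref{lem:coarse} to it for as long as its length exceeds $\ell-2k$, which is possible since $\ell-2k\ge2k$. The final path has some length $p\in[\ell-4k,\ell-2k]$. As $2k\le\ell-p\le4k$, we can close it with a path of length $\ell-p$ through the chain.
\end{proof}

Next we show that a dense subgraph of $G(D)$ lets us put a chain on a given path. We have no control over where the path meets the chain, so we first close the chain into a cycle of $G(D)$. Such a cycle can be entered anywhere and followed in either direction.

\begin{prop}\label{prop:chain}
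Let $\alpha_2(D)\le k$ and let $P$ be an $xy$-path such that $G[V(P)]$ has a subgraph of minimum degree at least $16k$. Then some $xy$-path $P'$ with $V(P')\subseteq V(P)$ has a $2k$-chain as a subpath.
\end{prop}

\begin{proof}
Let $H$ be an induced subgraph of $G[V(P)]$ of minimum degree at least $16k$, and let $(x_0,\dots,x_{2t})$ be a longest chain in $H$. The neighbors of $x_{2t}$ in $H$ outside the chain are independent, as an edge between two of them would extend it. Hence $x_{2t}$ has at least $15k$ neighbors on the chain. If $x_j$ is the earliest of them, then $Q=(x_j,\dots,x_{2t})$ has length at least $15k$, and $Q$ together with the edge $x_{2t}x_j$ is a cycle $Z$ of $G$.

Let $a$ and $b$ be the first and the last vertex of $P$ which belong to $Z$. They are distinct, and they cut $Q$ into at most three subpaths. One of these has length at least $5k\ge4k+1$, and so it contains a $2k$-chain of $G$. This chain lies on one of the two paths between $a$ and $b$ in $Z$. Follow $P$ from $x$ to $a$, then this path from $a$ to $b$, and then $P$ from $b$ to $y$. By the choice of $a$ and $b$, no vertex is repeated. A chain of $G$ is a chain of $D$ in both directions, so the resulting path is as required.
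\end{proof}

\subsection{Removing a single vertex}\label{sec:shorten}

We now come to the heart of the paper.

\begin{prop}\label{prop:shorten}
Let $\alpha_2(D)\le k$ and let $P$ be an $xy$-path such that $G[V(P)]$ has a subgraph of average degree at least $18k$. Then some $xy$-path $P'$ satisfies $V(P')\subseteq V(P)$ and $|P'|=|P|-1$.
\end{prop}

Throughout this subsection we label the vertices so that $P=(1,2,\dots,m)$. The following notion is the directed form of the special sequences introduced in \cite{DMS}.

\begin{defn}
A \emph{zigzag} from $u$ to $v$ with $t\ge0$ \emph{steps} is a sequence $u=u_0<u_1<\dots<u_t=v$ of vertices of $P$ such that $(u_{i-1},u_i+1)$ is an arc of $D[V(P)]$ for every $1\le i\le t$.
\end{defn}

As in \cite{DMS}, a zigzag splits the part of $P$ between its ends into two interleaved increasing paths. There, one of the two is traversed backwards, which we cannot do. We traverse both forwards, and so we need an arc from the end of one to the beginning of the other.

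\begin{lem}\label{lem:reroute}
Let $(w,z)$ be an arc with $3\le z<w$, and suppose that there is a zigzag from $z-2$ to $w$ with an even number of steps. Then there is a path from $1$ to $m$ with vertex set $V(P)\setminus\{z-1\}$.
\end{lem}

\begin{proof}
Let the zigzag be $z-2=u_0<\dots<u_t=w$. Then $t\ge2$ and $w<m$. If $u_1=z-1$, then $(z-2,z)$ is an arc and we are done. Otherwise the intervals
\[
S_0=[1,z-2],\qquad S_1=[z,u_1],\qquad S_i=[u_{i-1}+1,u_i]\ \ (2\le i\le t),\qquad S_{t+1}=[w+1,m]
\]
are non-empty subpaths of $P$ which partition $V(P)\setminus\{z-1\}$. For $0\le i\le t-1$, the arc $(u_i,u_{i+1}+1)$ goes from the last vertex of $S_i$ to the first vertex of $S_{i+2}$. The arc $(w,z)$ goes from the last vertex of $S_t$ to the first vertex of $S_1$. Since $t$ is even,
\[
S_0\,S_2\,S_4\cdots S_t\;S_1\,S_3\cdots S_{t+1}
\]
is the path we want.
\end{proof}

A bound on $\alpha_2$ gives no arcs between two prescribed sets, so we cannot choose a zigzag first and then look for the arc $(w,z)$. Instead we start from a $2$-cycle $zw$, whose forward arc is a one-step zigzag from $z$ to $w-1$, and move the two ends of this zigzag into position. The next lemma says that this can almost always be done, although the new zigzag may be very different from the old one.

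For $v\in V(P)$ and $i\in\{0,1\}$, let $R_i(v)$ be the set of vertices $u$ such that some zigzag from $v$ to $u$ has a number of steps congruent to $i$ modulo $2$. Let $L_i(v)=\{u:v\in R_i(u)\}$.

\begin{lem}\label{lem:shift}
Suppose that any $k+1$ vertices of $P$ span a forward arc. Then every $v\in V(P)$ satisfies
\[
\big|(R_1(v)+1)\setminus R_0(v)\big|\le4k\qquad\text{and}\qquad\big|L_0(v)\setminus(L_0(v)+2)\big|\le4k.
\]
\end{lem}

\begin{proof}
Write $R_i=R_i(v)$ and $L_i=L_i(v)$. If $v=m$, then $R_1=\emptyset$ and $L_0=\{m\}$, so we may assume that $v<m$. Call an arc $(a,b)$ \emph{long} if $b\ge a+2$. Among any $2k+1$ vertices of $P$ there are $k+1$ of the same parity, so a subset of $V(P)$ spanning no long arc has size at most $2k$.

For $i\in\{0,1\}$ consider the following subsets of $V(P)$:
\[
A_i=R_i\setminus(R_{1-i}+1),\qquad B_i=(L_i+1)\setminus L_{1-i}.
\]
If $(a,b)$ is a long arc with $a\in R_i$, then appending $b-1$ to a zigzag from $v$ to $a$ shows that $b-1\in R_{1-i}$, so $b\notin A_i$. If $(a,b)$ is a long arc with $b-1\in L_i$, then putting $a$ in front of a zigzag from $b-1$ to $v$ shows that $a\in L_{1-i}$, so $a\notin B_i$. Thus none of the sets $A_i,B_i$ spans a long arc, and each has size at most $2k$.

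Finite sets $X,Y$ satisfy $|X\setminus Y|=|Y\setminus X|+|X|-|Y|$. Apply this to the pairs $(R_{1-i}+1,R_i)$ and sum over $i$, and then do the same for the pairs $(L_{1-i},L_i+1)$. In both sums the terms $|X|-|Y|$ cancel, and we get
\begin{align}
|(R_1+1)\setminus R_0|+|(R_0+1)\setminus R_1|&=|A_0|+|A_1|\le4k,\label{eq:R}\\
|L_1\setminus(L_0+1)|+|L_0\setminus(L_1+1)|&=|B_0|+|B_1|\le4k.\label{eq:L}
\end{align}
The first assertion follows from \eqref{eq:R}. For the second, let $z\in L_0$ with $z-2\notin L_0$. If $z-1\notin L_1$, then $z\in L_0\setminus(L_1+1)$, and otherwise $z-1\in L_1\setminus(L_0+1)$. By \eqref{eq:L}, there are at most $4k$ such vertices $z$.
\end{proof}

The proposition now follows by counting edges.

\begin{proof}[Proof of Proposition~\ref{prop:shorten}]
Let $H\subseteq G[V(P)]$ have $h\ge1$ vertices and at least $9kh$ edges. Call an edge $zw$ of $H$, where $z<w$, \emph{bad} if at least one of the following holds:
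\[
w=z+1,\qquad w\in(R_1(z)+1)\setminus R_0(z),\qquad z\in L_0(w)\setminus(L_0(w)+2).
\]
Fewer than $h$ edges are of the first kind. Every $2$-cycle contains a forward arc, so Lemma~\ref{lem:shift} applies. It shows that there are at most $4k$ edges of the second kind for each $z$, and at most $4k$ of the third kind for each $w$. In total, fewer than $(8k+1)h\le9kh$ edges are bad.

Let $zw$ be an edge which is not bad. Since $w\ge z+2$ and $(z,w)$ is an arc, we have $w-1\in R_1(z)$. As the edge is not of the second kind, $w\in R_0(z)$, which means that $z\in L_0(w)$. As it is not of the third kind, $z-2\in L_0(w)$. Finally, $(w,z)$ is also an arc, so Lemma~\ref{lem:reroute} gives the path $P'$.
\end{proof}

\noindent We will apply the proposition to cycles, by deleting an arc, shortening the remaining path and restoring the arc.

\section{Proofs of Theorems \ref{thm:order} and \ref{thm:density}}\label{sec:main}

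We begin with Theorem~\ref{thm:density}. Let $C$ be a Hamilton cycle of the $n$-vertex digraph $D$, and let $H$ be an induced subgraph of $G$ with $e(H)\ge325k|V(H)|$. Note that $n>650k$.

We first find a dense subgraph which occupies only a small part of $C$. Partition $C$ into seven paths with at most $n/7+1$ vertices each, and consider the $21$ unions of two of them. Every vertex of $H$ lies in exactly six of these unions, and every edge of $H$ lies inside at least one. Hence one such union $X$ induces a subgraph of $H$ of average degree at least $650k/6$. By Lemma~\ref{lem:degree}, $G[X]$ has a subgraph $H'$ of minimum degree at least $20k$.

The vertices outside $X$ form two subpaths $A$ and $B$ of $C$, where $|A|\ge|B|$ and $B$ may be empty. From $|X|\le2n/7+2$ and $n>650k$ we obtain
\begin{equation}\label{eq:sizes}
|X|+4k\le\frac n3\qquad\text{and}\qquad|A|\ge\frac{5n}{14}-1\ge\frac n3.
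\end{equation}
We now treat three ranges of lengths in turn.

\subsection{Lower range: from $2$ to $4k$}

Any edge of $H$ is a $2$-cycle of $D$. By Lemma~\ref{lem:degree}, $H$ has an induced subgraph of minimum degree at least $325k$, and its independence number is at most $k$. Since $325k/81>4k$, Theorem~\ref{thm:KS} gives cycles of all lengths from $3$ to $4k$ in $G$, and therefore in $D$.

\subsection{Upper range: from $n/3$ to $n$}

Fix an integer $\ell\in[n/3,n]$. We first shorten $A$ and $B$ using Lemma~\ref{lem:coarse}, leaving $X$ untouched. While the current cycle is longer than $\ell+2k$, it has more than $4k$ vertices outside $X$ by \eqref{eq:sizes}, so the lemma applies to one of the two paths. Each step removes fewer than $2k$ vertices. We thus arrive at a cycle which contains $X$ and has length in $[\ell,\ell+2k]$.

Now use Proposition~\ref{prop:shorten} to remove one vertex at a time until the length is $\ell$. At most $2k$ vertices are removed in this way. So the part of $H'$ remaining on the cycle always has minimum degree at least $18k$, and every step is possible.

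\subsection{Middle range: from $4k$ to $n/3$}

The path $C-V(A)$ contains all vertices of $H'$. By Proposition~\ref{prop:chain}, we can replace it with a path which has the same ends, avoids $A$, and has a $2k$-chain as a subpath. The new cycle contains $A$, so its length is at least $n/3$ by \eqref{eq:sizes}. Lemma~\ref{lem:chaincycle} now gives every length in $[4k,n/3]$, and Theorem~\ref{thm:density} is proved.\qed

\subsection{Digraphs of quadratic order}

Theorem~\ref{thm:density} and Lemma~\ref{lem:degree} already imply Theorem~\ref{thm:order} with a larger constant. A direct argument gives the stated one.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
There is a $2$-cycle because $n>k$. Let $3\le\ell\le4k$ and $x=\lfloor(\ell-1)/2\rfloor$. Then $(k+1)^{1/x}\le1+k/x$ and $\ell-2\le2x$, so Theorem~\ref{thm:EFRS} gives
\[
r(C_\ell,K_{k+1})\le\big(3(\ell-2)+2k+1\big)k\le14k^2\le n.
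\]
Hence $G$ has a cycle of length $\ell$.

By Lemma~\ref{lem:degree} and Proposition~\ref{prop:shorten}, any cycle with more than $18k^2$ vertices can be shortened by exactly one. Starting from a Hamilton cycle, we get all lengths in $[18k^2,n]$.

Finally, take a subpath of the Hamilton cycle with $16k^2+1$ vertices. By Lemma~\ref{lem:degree}, Proposition~\ref{prop:chain} applies to it. We obtain a cycle of length at least $n-16k^2\ge18k^2$ with a $2k$-chain as a subpath, and Lemma~\ref{lem:chaincycle} supplies the lengths in $[4k,18k^2]$.
\end{proof}

\section{Proof of Theorem \ref{thm:conn}}\label{sec:conn}

\subsection{Finding the cycles}

We need two more known theorems.

\begin{thm}[Ai, Hao and Shi \cite{AHS}]\label{thm:AHS}
There is a positive integer $K_0$ such that every digraph $D$ with $\kappa(D)\ge K_0\alpha_2(D)$ is Hamiltonian.
\end{thm}

\begin{thm}[Keevash, Long and Skokan \cite{KLS}]\label{thm:KLS}
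There is an integer $K_1\ge1$ such that $r(C_\ell,K_s)=(\ell-1)(s-1)+1$ whenever $s\ge3$ and $\ell\ge K_1\frac{\log s}{\log\log s}$.
\end{thm}

Put $K_2=2K_0+2K_1+12$, and let $D$ be an $n$-vertex digraph with $\alpha_2(D)\le k$ and $\kappa(D)\ge K_2k$. We can build a $2k$-chain $Q=(x_0,\dots,x_{4k})$ greedily. Indeed, at each stage the last vertex has more than $k$ unused outneighbors, and a $2$-cycle between two of them extends the chain.

\medskip\noindent\emph{Lengths $\ell\ge4k$.}
Form $D'$ from $D-V(Q)$ by adding a new vertex, which receives arcs from the remaining inneighbors of $x_0$ and sends arcs to the remaining outneighbors of $x_{4k}$. The connectivity of $D-V(Q)$ and both degrees of the new vertex are at least $K_2k-4k-1\ge K_0(k+1)$. Hence $\kappa(D')\ge K_0(k+1)\ge K_0\alpha_2(D')$, and $D'$ is Hamiltonian by Theorem~\ref{thm:AHS}. This gives a Hamilton cycle of $D$ with $Q$ as a subpath, and Lemma~\ref{lem:chaincycle} yields all lengths in $[4k,n]$.

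\medskip\noindent\emph{Lengths $n/k\le\ell<4k$.}
Here $\ell>K_2>12$. Let $t=\lceil\ell/2\rceil\le2k$. The digraph $D-\{x_1,\dots,x_{2t-1}\}$ has connectivity at least $8k$, so by Menger's theorem it contains an $x_{2t}x_0$-path of some length $p\le n/(8k)+1\le\ell/8+1$. Then $t\le\ell-p\le2t$, and a path of length $\ell-p$ through the chain $(x_0,\dots,x_{2t})$ completes a cycle of length $\ell$.

\medskip\noindent\emph{Lengths $K_2\frac{\log k}{\log\log k}\le\ell<n/k$.}
Since $K_2\ge2K_1$, Theorem~\ref{thm:KLS} gives $r(C_\ell,K_{k+1})=(\ell-1)k+1\le n$, so $G$ has a cycle of length $\ell$. This proves the first part of the theorem for every $K\ge K_2$.

\medskip
For the second part, $D$ has a $2$-cycle, and it remains to consider $3\le\ell<K_2\frac{\log k}{\log\log k}$. We have $r(C_3,K_{k+1})=O(k^2/\log k)$ by \cite{AKS}, and $r(C_4,K_{k+1})=O(k^2/\log^2k)$ by \cite{CLRZ}. For $\ell\ge5$ in this range, Theorem~\ref{thm:EFRS} gives $r(C_\ell,K_{k+1})=O(k^{3/2}\log k)$. If $K\ge K_2$ is large enough, then all these numbers are at most $Kk^2/\log k\le n$, and $G$ contains the remaining cycles.

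\subsection{Constructions}

That linear connectivity does not force pancyclicity was shown by Li and Ning \cite{LN}. To finish the proof of Theorem~\ref{thm:conn} we need the following quantitative statement.

\begin{prop}
There is a constant $c>0$ such that, for every positive integer $K$ and all sufficiently large $k$, there are Hamiltonian digraphs $D_1,D_2$ with $\alpha_2(D_1),\alpha_2(D_2)\le k$ and the following properties.
\begin{enumerate}
\item $\kappa(D_1)\ge Kk$, and $D_1$ has no cycle of length $\ell$ with $3\le\ell<\big\lfloor\frac{\log k}{3\log\log k}\big\rfloor$.
\item $\kappa(D_2)\ge ck^2/\log k$, and $D_2$ has no cycle of length $3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g\ge4$ and let $F$ be a graph with no cycle shorter than $g$. Take $g$ copies of $F$ in cyclic order, replace their edges by $2$-cycles, and add all arcs from each copy to the next. The resulting digraph $D$ is Hamiltonian, with $\kappa(D)\ge|V(F)|$ and $\alpha_2(D)=g\,\alpha(F)$. A cycle of $D$ either stays in one copy or visits all of them, so no cycle has length in $[3,g-1]$.

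For $D_2$, take $g=4$. By Kim's theorem \cite{Kim}, there is a triangle-free graph $F$ with $\alpha(F)\le k/4$ and $\Omega(k^2/\log k)$ vertices.

For $D_1$, take $g=\lfloor\frac{\log k}{3\log\log k}\rfloor$ and use the classical deletion argument of Erd\H{o}s. Consider the random graph on $2Kk$ vertices with edge probability $q=(\log k)^2/k$. The expected number of cycles shorter than $g$ is at most $(2K\log^2k)^g=k^{2/3+o(1)}$. For $s=\lceil k/g\rceil$ we have $q(s-1)/2\ge\log k$, so the expected number of independent sets of size $s$ is at most $(2eKg\cdot e^{-q(s-1)/2})^s=o(1)$. Deleting one vertex from each short cycle of a typical outcome leaves a graph $F$ with at least $Kk$ vertices and $\alpha(F)\le k/g$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have found the order of magnitude of the number of vertices, the density of $2$-cycles and the connectivity which make a Hamiltonian digraph with $\alpha_2\le k$ pancyclic. We have not determined the best constants, and our results do not settle the conjecture of Jackson and Ordaz that $\kappa(D)>\alpha_2(D)$ implies Hamiltonicity.

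For graphs, Keevash and Sudakov \cite{KS} asked whether a number of vertices linear in $k$ already forces a cycle of length $n-1$. For digraphs, a quadratic number is needed even for this one length. Let $r\ge2$. Take complete digraphs $V_1,\dots,V_r$ on $r$ vertices each, and $r$ further disjoint $2$-cycles $a_jb_j$. Add all arcs from $V_i$ to $V_{i+1}$ for $i<r$, from $V_r$ to each $a_j$, and from each $b_j$ to $V_1$. This digraph is Hamiltonian, with $\alpha_2=2r$ and $n=r^2+2r$. Every cycle contains both or neither of $a_j,b_j$, so a cycle of length $n-1$ would contain all $r$ pairs. Between consecutive pairs it must pass through every $V_i$, and so it would cover all $n$ vertices, a contradiction.

There are two other common notions of independence for digraphs \cite{JO}. The first is the independence number of the underlying graph, and for it no analogue of Theorem~\ref{thm:order} holds. To see this, consider the tournament on $\{1,\dots,m\}$ whose only forward arcs are $(i,i+1)$. Take $k\ge2$ copies in cyclic order, and add an arc from the last vertex of each copy to the first vertex of the next. Every cycle is then either Hamiltonian or of length at most $m$.

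The second notion is the largest size $\alpha_1(D)$ of a vertex set spanning no cycle at all. Clearly $\alpha_1(D)\le\alpha_2(D)$. A tournament can have $\alpha_1=O(\log n)$, so no polynomial bound on $n$ forces a $2$-cycle. Our method nevertheless gives all but the short lengths.

\begin{thm}\label{thm:acyclic}
If $D$ is a Hamiltonian digraph on $n\ge24k^3$ vertices and $\alpha_1(D)\le k$, then $D$ has a cycle of every length in $[4k,n]$.
\end{thm}

\begin{proof}
Any $k+1$ vertices of a path span a cycle, and so a forward arc. This is all that was used in Lemmas~\ref{lem:coarse}, \ref{lem:chaincycle} and~\ref{lem:shift}, so they remain valid.

We claim that any path $(1,\dots,m)$ with $m>20k^3$ can be shortened by exactly one, keeping its ends. We first find a long zigzag by the argument of \cite{DMS}. The long arcs form a digraph with independence number at most $2k$. By the Gallai--Milgram theorem \cite{GM}, its vertices can be partitioned into at most $2k$ paths. Sending $a$ to $b-1$ for each arc $(a,b)$ of these paths defines an injection which maps all but at most $2k$ vertices to larger ones. Its orbits are at most $2k$ zigzags covering the path. Taking alternate vertices of a longest one, we get a set $Y$ with $|Y|\ge m/(4k)>5k^2$ such that $z\in L_0(w)$ for all $z<w$ in $Y$.

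If the claim fails, then by Lemma~\ref{lem:reroute} every backward arc $(w,z)$ inside $Y$ has $z\in L_0(w)\setminus(L_0(w)+2)$. By Lemma~\ref{lem:shift}, each $w$ is the tail of at most $4k$ such arcs. We can therefore split $Y$ greedily into $4k+1$ sets spanning no backward arc. These sets are acyclic, so $|Y|\le k(4k+1)\le5k^2$, a contradiction. Hence $D$ has all cycle lengths in $[20k^3,n]$.

Now take a subpath of the Hamilton cycle with $4k^3+1$ vertices, ordered along the cycle. Label each of its vertices with the largest $t$ for which an increasing $t$-chain ends there. If all labels are below $2k$, then some label is shared by at least $2k^2+1\ge\binom{k+2}{2}\ge r(C_3,K_{k+1})$ vertices. Three of them, $a<b<c$, are pairwise joined by forward arcs, and then $c$ has a larger label than $a$, which is absurd. So there is an increasing $2k$-chain. Substituting it for the part of the subpath between its ends gives a cycle of length at least $n-4k^3\ge20k^3$, and Lemma~\ref{lem:chaincycle} completes the proof.
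\end{proof}

We do not know whether digraphs need asymptotically more vertices than graphs, or whether the cubic bound above is necessary.

\begin{prob}
Does Theorem~\ref{thm:order} hold for $n\ge(2+o(1))k^2$? Does Theorem~\ref{thm:acyclic} hold with a bound on $n$ which is quadratic in $k$?
\end{prob}

\end{document}
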